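\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Ln}{\mathcal L}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tms}[1]{\llbracket #1\rrbracket}
\newcommand{\expspace}{\textsc{ExpSpace}}

\title{Petri automata, by series-parallel induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunet and Pous proved two theorems about Petri automata. These
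automata produce exactly the regular sets of series-parallel graphs.
Comparing them modulo homomorphism is \expspace-complete, and so is the
equational theory of identity-free relational Kleene lattices.

We give short proofs of both theorems, by cutting runs along a
series-parallel decomposition. The translation of automata into
expressions becomes an induction on width. The decision procedure
becomes the evaluation of an expression in a finite algebra given by
three equations. Neither proof needs an auxiliary automaton model, a
calculus of partial runs, or a notion of simulation.
\end{abstract}

\maketitle

\section{Introduction}

Take expressions built from variables and the empty relation~($0$) by
union~($\cup$), intersection~($\cap$), composition~($\cdot$) and
transitive closure~($\_^+$). We write $\Rel\models e\leq f$ when $e$ is
contained in $f$ for every choice of binary relations for the
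variables. For instance,
\begin{align}
  \Rel&\models a\cdot(b\cap c)\leq (a\cdot b)\cap(a\cdot c),\label{eq:ex}\\
  \Rel&\models (a\cap b)^+\leq a^+\cap b^+,
\end{align}
and both converse inequations fail. Such laws form the theory of
\emph{identity-free relational Kleene lattices}~\cite{AMN11}. The
following is known about it and its neighbours.
\begin{itemize}
\item Without union and iteration, validity amounts to the existence of
  a homomorphism between two finite graphs~\cite{FS90,AB95}.
\item With them, it amounts to an inclusion between sets of
  series-parallel graphs, modulo homomorphism. Brunet and
  Pous~\cite{BP17} introduced \emph{Petri automata} to describe these
  sets and to decide the inclusion.
\item Nakamura~\cite{Nak25} extended the decision procedure to
  converse, identity and the full relation, using derivatives and
  two-way alternating automata on path decompositions.
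\end{itemize}
We give new proofs of the two main results of~\cite{BP17}:
\begin{enumerate}
\item the Kleene theorem: expressions and Petri automata define the
  same sets of graphs (Theorem~\ref{thm:kleene} and
  Corollary~\ref{cor:kleene});
\item the comparison of Petri automata, and validity for the
  expressions above, are decidable and \expspace-complete
  (Theorem~\ref{thm:cplx}).
\end{enumerate}

\subsection*{Note}
Only the proofs are new. We rely on two outside results, both also used
in~\cite{BP17}: Savitch's theorem, and, for the lower bound alone,
F\"urer's theorem on words.

\subsection{Cutting runs}

The proofs in~\cite{BP17} follow a run in the order in which its
transitions fire. A segment of a run is then a slice of a graph, with
many loose ends on both sides, and most of the work goes into keeping
track of these ends.

We cut a run into two-terminal pieces instead. All we record about a
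piece is the set $S$ of places of the tokens leaving its input, and the
set $S'$ of places of those reaching its output. In a parallel
composition these sets add up. In a series composition they are linked
by the transition fired at the middle vertex.

Both results follow from this. Safety bounds the nesting of parallel
compositions, so finitely many rounds of Kleene's construction give an
expression for an automaton. To work modulo homomorphism, it is enough
to let an edge carry several tokens and a vertex fire several
transitions.

\subsection{Outline}

Sections~\ref{sec:graphs} and~\ref{sec:pa} contain the definitions and
the basic facts on runs. The Kleene theorem is proved in
Sections~\ref{sec:exp:pa} and~\ref{sec:pa:exp}. Section~\ref{sec:compare}
introduces the finite algebra, and Section~\ref{sec:cplx} derives the
complexity bounds. Section~\ref{sec:related} discusses earlier proofs.

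\section{Expressions and graphs}\label{sec:graphs}

Let $a$ range over a finite alphabet $Y$. \emph{Expressions} and
\emph{terms} (called simple in~\cite{BP17}) are given by
\[
  e,f ::= 0 \mid a \mid e\cup f \mid e\cdot f \mid e\cap f \mid e^+
  \qquad\qquad
  u,v ::= a \mid u\cdot v \mid u\cap v .
\]
An expression $e$ denotes a set $\tms e$ of terms: $\tms 0=\emptyset$,
$\tms a=\{a\}$, $\tms{e\cup f}=\tms e\cup\tms f$, the operations $\cdot$
and $\cap$ are applied elementwise, and $\tms{e^+}$ consists of the
products of one or more terms of $\tms e$.

A \emph{graph} is a finite directed multigraph with edges labelled
in~$Y$ and two distinguished vertices, the \emph{input} and the
\emph{output}. The other vertices are \emph{inner}. Graphs are taken up
to isomorphism. The \emph{series composition} $G\cdot H$ glues the
output of $G$ to the input of $H$. The \emph{parallel composition}
$G\cap H$ glues the two inputs together, and the two outputs together.

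\begin{defi}[Graphs of an expression]
Let $\G(a)$ be a single $a$-edge from input to output, and extend $\G$
to terms using the two compositions. The graphs $\G(u)$ are called
\emph{series-parallel}. We set $\G(e)=\{\G(u)\mid u\in\tms e\}$, and
call such sets \emph{regular}.
\end{defi}

A series-parallel graph is acyclic. Its input is its only source, its
output is its only sink, and these are distinct.

A \emph{homomorphism} sends vertices to vertices and edges to edges,
preserving endpoints, labels, input and output. We say that $H$
\emph{maps to} $G$ if there is a homomorphism from $H$ to $G$. For a set
$\mathcal S$ of graphs, $\dn\mathcal S$ is the set of graphs to which
some member of $\mathcal S$ maps. We recall the following
characterisation~\cite{AB95,AMN11,BP17} with its proof.

\begin{lem}\label{lem:rel}
$\Rel\models e\leq f$ if and only if $\G(e)\subseteq\dn\G(f)$.
\end{lem}
\begin{proof}
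An interpretation of the letters as relations on a set, with two
elements $x,y$, is a possibly infinite graph $K$ with input $x$ and
output $y$. By induction on $e$, the pair $(x,y)$ belongs to the value
of $e$ if and only if some graph of $\G(e)$ maps to $K$. The ``if''
direction follows by composing homomorphisms. For the other one, let $K$
range over $\G(e)$.
\end{proof}

\begin{rem}
In~\cite{BP17}, parallel edges with equal labels are identified. This
identification commutes with both compositions and does not affect the
existence of homomorphisms. Nor does it affect being series-parallel:
an edge can be doubled by writing $a\cap a$ for $a$; and a letter whose
edge has a parallel edge cannot be an operand of a product, so it is an
operand of $\cap$ and can be erased. Our statements therefore imply
those obtained with that convention.
\end{rem}

\section{Petri automata}\label{sec:pa}

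For $O\subseteq Y\times P$, let $\pl(O)$ be its projection on $P$.

\begin{defi}[Petri automaton~\cite{BP17}]
A \emph{Petri automaton} $\A$ has a finite set $P$ of places, an initial
place $\iota$, and a set of transitions $(U,O)$ with
$\emptyset\neq U\subseteq P$ and $O\subseteq Y\times P$. A transition is
\emph{final} if $O=\emptyset$. In a state $S\supseteq U$, firing $(U,O)$
consumes the tokens in $U$ and creates one token in each place of
$\pl(O)$, giving the state $(S\setminus U)\cup\pl(O)$. An
\emph{accepting run} is a sequence of firings from $\{\iota\}$ to
$\emptyset$.

Its \emph{trace} has one vertex per firing, the first being the input
and the last the output. For each firing of $(U,O)$ and each
$(a,p)\in O$, there is an $a$-edge to the next firing that consumes $p$.
Two constraints are imposed:
\begin{itemize}
\item \emph{safety}: $S\setminus U$ and $\pl(O)$ are disjoint whenever
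  $(U,O)$ can fire in a state $S$ reachable from $\{\iota\}$;
\item all traces are series-parallel.
\end{itemize}
We write $\G(\A)$ for the set of traces, and $\Ln(\A)=\dn\G(\A)$ for the
\emph{language} of $\A$.
\end{defi}

The language is defined in~\cite{BP17} through \emph{readings}, which
put the tokens of a run on the vertices of a graph: tokens consumed
together share a vertex, new tokens move from there along edges with the
prescribed labels, and the run goes from the input to the output. This
is the same notion. A reading gives a homomorphism from the trace by
sending each firing to the position of the tokens it consumes. A
homomorphism gives a reading by putting each token on the image of its
consumer.

\subsection{Nets}

It is convenient to attach the letters to the places.

\begin{defi}[Net]
A \emph{net} $N$ has a finite set of places, a letter $\ell(p)$ for each
place $p$, a set $T$ of \emph{transitions}, which are pairs of nonempty
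sets of places, and two families $I$ and $F$ of nonempty sets of places,
called \emph{initial} and \emph{final}.

A \emph{marking} is a multiset of places. Firing $(U,U')\in T$ is the
step $R+U\to R+U'$, where $+$ is the sum of multisets. A marking is
\emph{safe} if it and all markings reachable from it are sets. The net
is \emph{safe} if its initial markings are.
\end{defi}

Submarkings of a safe marking are safe, and so are the markings
reachable from it.

An accepting run of a safe net goes from an initial to a final marking,
in zero or more steps. Its trace has one inner vertex per firing, an
input which creates the initial tokens, and an output which consumes the
final ones. Each token in a place $p$ gives an $\ell(p)$-edge from its
creator to its consumer. We write $\G(N)$ for the set of traces.

\begin{lem}\label{lem:net}
From a Petri automaton $\A$ with places $P$ one can compute, in
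exponential time, a safe net with $|P|\,|Y|^2$ places and the same
traces.
\end{lem}
\begin{proof}
A token of $\A$ may be created with several letters; we split it into
one token per letter. The places of the net are the triples $(p,a,k)$
with $1\leq k\leq|Y|$, and $\ell(p,a,k)=a$. For $O\subseteq Y\times P$,
put $O_p=\{a\mid (a,p)\in O\}$ and
$\widehat O=\{(p,a,|O_p|)\mid(a,p)\in O\}$. For nonempty $O$ and $O'$,
declare
\[
\begin{array}{ll}
  \widehat O\in I & \text{if $(\{\iota\},O)$ is a transition of $\A$,}\\
  (\widehat O,\widehat{O'})\in T & \text{if $(\pl(O),O')$ is a transition of $\A$,}\\
  \widehat O\in F & \text{if $(\pl(O),\emptyset)$ is a transition of $\A$.}
\end{array}
\]
Thanks to the third component, $\widehat Q\subseteq\widehat O$ holds
exactly when $Q_p=O_p$ for all $p\in\pl(Q)$. So the parts of a token can
only be consumed together. Since $\A$ is safe, the net therefore follows
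step by step the runs of $\A$ without final transitions, from the state
reached by their first firing. The marking $\widehat O$ stands for the
state $\pl(O)$ in which each token $p$ was created with the letters
$O_p$. In particular, the net is safe.

The net accepts when a final transition of $\A$ can consume all
remaining tokens, and the two traces then agree. No accepting run of
$\A$ is missed: each final firing is a sink of the trace, and a
series-parallel graph has just one sink, which is not its input.
\end{proof}

\subsection{Processes}

Traces can be described without mentioning the order of firings. This is
the classical notion of a process~\cite{GR83}, with tokens drawn as
edges.

\begin{defi}[Process]
Let $S,S'$ be markings. A \emph{process from $S$ to $S'$} is an acyclic
graph whose input and output are distinct, with no edge entering the
input or leaving the output. Each edge is assigned a place whose letter
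is the label of the edge, so that, counting multiplicities,
\begin{itemize}
\item the edges leaving the input carry $S$, and those entering the
  output carry $S'$;
\item at each inner vertex, the entering and leaving edges carry $U$ and
  $U'$ for some $(U,U')\in T$.
\end{itemize}
We write $G\colon S\leadsto S'$ if the graph $G$ admits such an
assignment.
\end{defi}

The edgeless graph with two vertices is a process from $\emptyset$ to
$\emptyset$. For series-parallel $G$ and $H$, the definition gives at
once:
\begin{enumerate}
\item[(P1)] $\G(a)\colon S\leadsto S'$ iff $S=S'=\{p\}$ for some place
  $p$ with $\ell(p)=a$;
\item[(P2)] $G\cap H\colon S\leadsto S'$ iff $G\colon S_1\leadsto S_1'$
  and $H\colon S_2\leadsto S_2'$ for some decompositions $S=S_1+S_2$ and
  $S'=S_1'+S_2'$;
\item[(P3)] $G\cdot H\colon S\leadsto S'$ iff $G\colon S\leadsto U$ and
  $H\colon U'\leadsto S'$ for some $(U,U')\in T$.
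\end{enumerate}

A \emph{cut} is a set of vertices that contains the input but not the
output, and is closed under predecessors.

\begin{lem}\label{lem:proc}
\begin{enumerate}
\item[(i)] If the edges leaving a cut of a process from $S$ to $S'$
  carry $R$, then $S\to^*R\to^*S'$. In particular $S\to^*S'$.
\item[(ii)] The traces of a safe net are the processes from an initial
  marking to a final one.
\end{enumerate}
\end{lem}
\begin{proof}
List the inner vertices $x_1,\dots,x_m$ in a topological order, those of
the cut first. Let $R_j$ be carried by the edges leaving
$\{\text{input},x_1,\dots,x_j\}$. Then $R_0=S$, $R_m=S'$, and
$R_{j-1}\to R_j$ by the transition at $x_j$. This proves~(i).

If $S$ is safe, every $R_j$ is a set. An edge carrying $p$ must then end
at the next vertex that consumes $p$, so the process is the trace of
this run. Conversely, a trace becomes a process when each edge is
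assigned the place of its token.
\end{proof}

\section{From expressions to automata}\label{sec:exp:pa}

We adapt the position automaton of a regular
expression~\cite{Glu61,MY60}. The places of the net $N(e)$ are the
occurrences of letters in $e$. The rest is defined by induction:
\[
\begin{array}{c|ccc}
   & I & F & T\\\hline
  0 & \emptyset & \emptyset & \emptyset\\
  a\text{, with place }p & \{\{p\}\} & \{\{p\}\} & \emptyset\\
  e\cup f & I_e\cup I_f & F_e\cup F_f & T_e\cup T_f\\
  e\cap f & I_e+I_f & F_e+F_f & T_e\cup T_f\\
  e\cdot f & I_e & F_f & T_e\cup T_f\cup(F_e\times I_f)\\
  e^+ & I_e & F_e & T_e\cup(F_e\times I_e)
\end{array}
\]
Here sums of families are taken elementwise. The transitions added in
the last two rows are called \emph{links}.

\begin{prop}\label{prop:exp:pa}
The net $N(e)$ is safe and $\G(N(e))=\G(e)$. Moreover, one can compute a
Petri automaton $\A(e)$ with $\G(\A(e))=\G(e)$.
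\end{prop}
\begin{proof}
We prove the first sentence by induction on $e$, together with
\begin{quote}
$(*)$\quad no reachable marking strictly contains a final marking.
\end{quote}
The cases $0$ and $a$ are clear. A run for $e\cup f$ is a run of $N(e)$
or of $N(f)$. A run for $e\cap f$ interleaves a run of $N(e)$ with a run
of $N(f)$. These use disjoint places, so its markings are sums of
reachable markings, and its trace is the parallel composition of the two
traces.

For $e\cdot f$ and $e^+$, property $(*)$ for $e$ shows that a link can
fire only at the end of an accepting run of $N(e)$. It then consumes all
tokens and creates an initial marking of $N(f)$, or of $N(e)$,
respectively. So the accepting runs are those made of an accepting run
of $N(e)$ and one of $N(f)$, respectively of one or more accepting runs
of $N(e)$, joined by links. The links compose the traces in series. In
each case, safety and $(*)$ are inherited from the operands.

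To get $\A(e)$, add a place $\iota$ and write
$\overline S=\{(\ell(p),p)\mid p\in S\}$. Take the transitions
$(\{\iota\},\overline S)$ for $S\in I$, $(U,\overline{U'})$ for
$(U,U')\in T$, and $(S,\emptyset)$ for $S\in F$. By $(*)$, a final
transition always empties the state. Hence $\A(e)$ is safe and has the
same traces as $N(e)$.
\end{proof}

\section{From automata to expressions}\label{sec:pa:exp}

The \emph{width} of a series-parallel graph is the largest number of
edges leaving one of its cuts. It is at least~$1$. We need two
observations.
\begin{itemize}
\item $G$ and $H$ are no wider than $G\cdot H$. Indeed, a cut of $G$ is
  a cut of $G\cdot H$, and so is a cut of $H$ together with all vertices
  of $G$.
\item $G$ and $H$ are strictly narrower than $G\cap H$. Indeed, a cut of
  $G$ is a cut of $G\cap H$, which is also left by the edges of $H$ at
  the input; and symmetrically.
\end{itemize}

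\begin{prop}\label{prop:pa:exp}
The series-parallel traces of a safe net with $n$ places form a regular
set. An expression for it, with shared subexpressions, can be computed
in time $2^{O(n)}$.
\end{prop}
\begin{proof}
By induction on $k$, we build for all sets $S,S'$ of places an
expression $e_k(S,S')$ such that
\begin{enumerate}
\item[(a)] every graph $G$ of $e_k(S,S')$ satisfies
  $G\colon S\leadsto S'$;
\item[(b)] every series-parallel $G\colon S\leadsto S'$ of width at most
  $k$ is a graph of $e_k(S,S')$.
\end{enumerate}
Take $e_0(S,S')=0$. Given $e_k$, let $c(S,S')$ be $\ell(p)$ if
$S=S'=\{p\}$ and $0$ otherwise, and set
\[
  d_0(S,S')\;=\;c(S,S')\;\cup\!\!
  \bigcup_{\substack{S=S_1+S_2\\S'=S'_1+S'_2}}\!\!
  \bigl(e_k(S_1,S_1')\cap e_k(S_2,S_2')\bigr).
\]
Call \emph{block} a series-parallel graph that is a single edge or a
parallel composition. By (P1) and (P2), $d_0(S,S')$ satisfies~(a). By
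the second observation, its graphs include every block
$G\colon S\leadsto S'$ of width at most $k+1$.

List the transitions as $(U_1,U_1'),\dots,(U_r,U_r')$. As
in~\cite{MY60}, set
\begin{align*}
  d_j(S,S')\;=\;d_{j-1}(S,S')\;&\cup\;d_{j-1}(S,U_j)\cdot d_{j-1}(U_j',S')\\
  &\cup\;d_{j-1}(S,U_j)\cdot d_{j-1}(U'_j,U_j)^+\cdot d_{j-1}(U_j',S').
\end{align*}
The graphs of $d_j(S,S')$ are those of the products
\[
  d_0(S,U_{i_1})\cdot d_0(U'_{i_1},U_{i_2})\cdots d_0(U'_{i_m},S')
  \qquad(m\geq0,\ \ i_1,\dots,i_m\leq j),
\]
as one sees by splitting such a product at the occurrences of the
index~$j$. Take $e_{k+1}=d_r$. Then (a) follows from (P3). So does~(b),
because a series-parallel graph of width at most $k+1$ is a series
composition of one or more blocks, each of width at most $k+1$ by the
first observation.

By Lemma~\ref{lem:proc}(i) and safety, the edges leaving a cut of a
trace carry distinct places. Series-parallel traces thus have width at
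most $n$. By Lemma~\ref{lem:proc}(ii), they are exactly the graphs of
\[
  \bigcup_{S\in I,\;S'\in F}e_n(S,S').
\]
There are $n$ rounds and $4^n$ pairs $(S,S')$. Each pair has at most
$4^n$ decompositions, and $r\leq4^n$. This gives the time bound.
\end{proof}

Combining Propositions~\ref{prop:exp:pa} and~\ref{prop:pa:exp} with
Lemma~\ref{lem:net} yields the first theorem.

\begin{thm}[Kleene theorem]\label{thm:kleene}
A set of series-parallel graphs is regular if and only if it is $\G(\A)$
for some Petri automaton $\A$. Both translations are effective.
\end{thm}

As in~\cite{BP17}, this extends to expressions over an alphabet $X$ that
also use converse, $1$ and $\top$. On graphs, converse exchanges input
and output, $1$ is a single vertex, and $\top$ is two isolated vertices.
Let $Y=X\cup\{a'\mid a\in X\}\cup\{1,\top\}$. For a graph $G$ over $Y$,
obtain $\lfloor G\rfloor$ by contracting the $1$-edges, deleting the
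$\top$-edges, and turning each $a'$-edge into a reversed $a$-edge.

\begin{cor}\label{cor:kleene}
The sets of graphs of extended expressions over $X$ are exactly the sets
$\lfloor\G(\A)\rfloor$, for $\A$ a Petri automaton over $Y$.
\end{cor}
\begin{proof}
Pushing converses down to the variables does not change the graphs of an
extended expression. The resulting expressions are just the expressions
$e$ over $Y$, with $a'$ read as the converse of $a$. Under this reading
the graphs of $e$ are $\lfloor\G(e)\rfloor$, since $\lfloor\_\rfloor$
gives the right graph for each letter of $Y$ and commutes with both
compositions. Now apply Theorem~\ref{thm:kleene}.
\end{proof}

\section{Comparing automata modulo homomorphism}\label{sec:compare}

Fix a safe net $N$. We associate with each term $u$ a binary relation
$\rho(u)$ on \emph{sets} of places. Pairs of markings are added
componentwise. For two such relations $r$ and $s$, let $r\,;s$ be their
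composition, and let $r\oplus s$ consist of those sums of a pair of $r$
and a pair of $s$ that are again pairs of sets. Let $\Theta$ consist of
those sums of zero or more transitions that are pairs of sets.

\begin{defi}[Value of a term]\label{def:rho}
\begin{align*}
  \rho(a)&=\{(S,S)\mid \ell(p)=a\text{ for all }p\in S\},\\
  \rho(u\cap v)&=\rho(u)\oplus\rho(v),\\
  \rho(u\cdot v)&=\rho(u)\,;\Theta\,;\rho(v).
\end{align*}
\end{defi}

These are the rules (P1)--(P3), with any number of tokens on an edge and
any number of transitions at a vertex.

\begin{exa}
The net of $(a\cdot b)\cap(a\cdot c)$ has places $1,2,3,4$ with letters
$a,b,a,c$. Its transitions are $(\{1\},\{2\})$ and $(\{3\},\{4\})$. It
starts in $\{1,3\}$ and ends in $\{2,4\}$. We have
\[
  \{1,3\}\mathrel{\rho(a)}\{1,3\}\mathrel{\Theta}\{2,4\}
  \mathrel{\rho(b\cap c)}\{2,4\},
\]
so $\rho(a\cdot(b\cap c))$ relates the initial marking to the final one.
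By the results below, this proves~\eqref{eq:ex}.
\end{exa}

\begin{lem}\label{lem:rho}
Let $S$ be a safe marking and $S'$ a marking. Then $(S,S')\in\rho(u)$ if
and only if some process from $S$ to $S'$ maps to $\G(u)$.
\end{lem}
\begin{proof}
An inner vertex of a process has both an entering and a leaving edge. A
homomorphism to a series-parallel graph must therefore send it to an
inner vertex. We proceed by induction on the term.

\emph{Letter $a$.} A process maps to $\G(a)$ exactly when it has no
inner vertex and all its edges are labelled $a$. Such a process is a
bundle of parallel edges, so $S=S'$.

\emph{Intersection $u\cap v$.} Given a process mapped to
$\G(u)\cap\G(v)$, sort its edges according to the operand containing
their image. All edges at a given inner vertex fall on the same side.
Thus the processes that map to $\G(u\cap v)$ are exactly the parallel
compositions of a process that maps to $\G(u)$ and one that maps to
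$\G(v)$, either of which may be edgeless. The two parts start from
submarkings of $S$, which are safe, so the induction hypothesis applies
to them. The sum of their end markings is reachable from $S$ by
Lemma~\ref{lem:proc}(i), so it is a set.

\emph{Product $u\cdot v$.} Let $z$ be the vertex shared by $\G(u)$ and
$\G(v)$. Given a process from $S$ to $S'$ mapped to $\G(u)\cdot\G(v)$,
let $Z$ be the preimage of $z$, and let $(U,U')$ be the sum of the
transitions at the vertices of $Z$. The edges entering $Z$ are sent into
$\G(u)$, and those leaving $Z$ into $\G(v)$. Keep the part of the
process lying over $\G(u)$, with $Z$ replaced by a single output vertex.
This is a process from $S$ to $U$ that maps to $\G(u)$. In the same way
we get a process from $U'$ to $S'$ that maps to $\G(v)$. We have
$S\to^*U\to^*U'$, so $U$ and $U'$ are safe. Hence $(U,U')\in\Theta$, and
by induction $(S,U)\in\rho(u)$ and $(U',S')\in\rho(v)$.

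Conversely, let $(S,U)\in\rho(u)$ and $(U',S')\in\rho(v)$, where
$(U,U')$ is a sum of transitions $(U_i,U_i')$. By induction, some
process from $S$ to $U$ maps to $\G(u)$. Then $S\to^*U\to^*U'$, so $U'$
is safe and some process from $U'$ to $S'$ maps to $\G(v)$. Replace the
output of the first and the input of the second by one new vertex for
each $i$, which receives the edges carrying $U_i$ and emits those
carrying $U'_i$. The result is a process from $S$ to $S'$. Sending the
new vertices to $z$ maps it to $\G(u\cdot v)$.
\end{proof}

With Lemma~\ref{lem:proc}(ii), we obtain the criterion on which the
algorithm rests.

\begin{prop}\label{prop:crit}
$\G(u)\in\dn\G(N)$ if and only if $\rho(u)$ meets $I\times F$.
\end{prop}

\section{Complexity}\label{sec:cplx}

\begin{prop}\label{prop:upper}
Let $e$ be an expression with $s$ distinct subexpressions, stored with
sharing, and let $N$ be a safe net with $n$ places. Whether
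$\G(e)\subseteq\dn\G(N)$ can be decided in space polynomial in $s$
and~$2^n$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:crit}, the inclusion fails exactly when
$\rho(u)$ misses $I\times F$ for some $u\in\tms e$. The following
nondeterministic procedure can return precisely the values $\rho(u)$ for
$u\in\tms e$.
\begin{itemize}
\item On $0$, fail. On $a$, return $\rho(a)$.
\item On $f\cup g$, call the procedure on $f$ or on $g$.
\item On $f\cap g$ or $f\cdot g$, call it on both operands and combine
  the results as in Definition~\ref{def:rho}.
\item On $f^+$, call it on $f$ to get $r$. Then, any number of times,
  call it on $f$ to get $r'$ and replace $r$ by $r\,;\Theta\,;r'$.
  Return $r$.
\end{itemize}
The recursion depth is at most $s$. Each call stores a pointer and a
bounded number of relations of $4^n$ bits. The relation $\Theta$ and the
two operations are computable in time $2^{O(n)}$. We conclude by
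Savitch's theorem~\cite{Sav70}: nondeterministic space $m\geq\log$ is
contained in deterministic space $O(m^2)$.
\end{proof}

For the lower bound we start, like~\cite{BP17,Nak25}, from F\"urer's
theorem~\cite{Fur80}: given an expression $r$ built from the letters of
an alphabet $\Sigma$ with $0,1,\cup,\cdot,\cap$ and Kleene star, it is
\expspace-hard to decide whether its word language $L(r)$ is $\Sigma^*$.
We remove the empty word by padding, so that this theorem can be used as
it stands. The padding also keeps the automata small.

\begin{prop}\label{prop:lower}
Deciding $\Rel\models e\leq f$ and deciding $\Ln(\A)\subseteq\Ln(\B)$
are \expspace-hard, as are the corresponding equalities.
\end{prop}
\begin{proof}
Let $g,h$ be expressions, with $h$ free of intersections. The graphs of
$h$ are the paths spelling the words of $L(h)$. Such a path
$a_1\cdots a_k$ interprets the letters as relations on $\{0,\dots,k\}$.
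By induction on $g$, the value of $g$ contains $(i,j)$ exactly when
$i<j$ and $a_{i+1}\cdots a_j\in L(g)$. So, by Lemma~\ref{lem:rel} and
its proof, $\Rel\models h\leq g$ if and only if $L(h)\subseteq L(g)$.

Let $r$ be an instance of F\"urer's problem, with $|r|$ nodes in its
syntax tree, and let $\#$ be a new letter. Define
$\tilde r=\#^+\cdot r^\circ\cdot\#^+$, where
\[
  0^\circ=0,\quad 1^\circ=\#,\quad a^\circ=a,\quad
  (s^*)^\circ=\#\cup\tilde s^+,\quad
  (s\diamond t)^\circ=\tilde s\diamond\tilde t
  \ \ \text{for }\diamond\in\{\cup,\cdot,\cap\}.
\]
Two facts hold by induction on $r$.
\begin{enumerate}
\item[(a)] Erasing $\#$ from a word of $L(\tilde r)$ gives a word of
  $L(r)$.
\item[(b)] If $a_1\cdots a_k\in L(r)$ with $k\geq0$, then
  $\#^{n_0}a_1\#^{n_1}\cdots a_k\#^{n_k}\in L(\tilde r)$ whenever
  $n_0,n_k\geq3|r|$ and the other $n_i$ are at least $6|r|$.
\end{enumerate}
Fact (a) is immediate. So is (b) for constants, for letters, and for a
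star when $k=0$. In the other cases, remove one $\#$ at each end, which
leaves outer blocks of length at least $3|r|-2$. Union and intersection
then follow directly. For $s\cdot t$, the block at the junction has
length at least $3|s|+3|t|$, and we cut it accordingly. For $s^*$, take
a factorisation into nonempty words of $L(s)$, and cut the blocks at the
junctions in half.

Let $z=\#^{6|r|}$ and $h=z\cup z\cdot(\Sigma\cdot z)^+$. By (a) and (b),
$L(r)=\Sigma^*$ if and only if $L(h)\subseteq L(\tilde r)$. This is
equivalent to $\Rel\models h\leq\tilde r$, and hence to
$\Ln(\A(h))\subseteq\Ln(\A(\tilde r))$. For equalities, compare
$h\cup\tilde r$ with $\tilde r$.

The automata can be written down in polynomial time. Each $N(\tilde s)$
has one initial and one final marking, so each node of $r$ contributes a
bounded number of transitions. In $N(h)$, every transition is a pair of
singletons.
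\end{proof}

\begin{thm}\label{thm:cplx}
The following problems are \expspace-complete, as are their versions
with equalities:
\begin{enumerate}
\item given expressions $e$ and $f$, whether $\Rel\models e\leq f$;
\item given Petri automata $\A$ and $\B$, whether
  $\Ln(\A)\subseteq\Ln(\B)$, or equivalently $\G(\A)\subseteq\Ln(\B)$.
\end{enumerate}
\end{thm}
\begin{proof}
Hardness is Proposition~\ref{prop:lower}. By Lemma~\ref{lem:rel} and
Proposition~\ref{prop:exp:pa}, problem~(1) asks whether
$\G(e)\subseteq\dn\G(N(f))$. The net $N(f)$ has at most $|f|$ places and
is computable in exponential time, so Proposition~\ref{prop:upper}
applies.

The two forms of~(2) agree because homomorphisms compose. Turn $\A$ and
$\B$ into nets by Lemma~\ref{lem:net}, and the first net into an
expression of exponential size by Proposition~\ref{prop:pa:exp}. Then
apply Proposition~\ref{prop:upper}. The space used is exponential in a
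polynomial of the numbers of places and letters.
\end{proof}

\section{Relationship with earlier proofs}\label{sec:related}

\subsection{The Kleene theorem}

The proof in~\cite[Section~7]{BP17} eliminates the states of an
automaton whose letters are slices of graphs, called boxes. Iterating a
slice advances its branches in lockstep, which expressions cannot do.
This leads to types, templates, and a separate construction of the star
of an atomic template. In Proposition~\ref{prop:pa:exp}, iteration is
only ever applied to ordinary expressions.

The closest earlier argument is that of Lodaya and Weil~\cite{LW00} for
branching automata. We owe to them the idea that bounded width limits
the nesting of parallel compositions, and thereby reduces the problem to
the construction for words; see~\cite{KBLSZ19} for a related induction
on pomset automata. Brunet and Pous sketch a second proof of their
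theorem~\cite[Section~12]{BP17}, which translates Petri automata into
branching automata, saturates the fork and join transitions so that they
can be matched, and then invokes~\cite{LW00}. Working directly on
processes makes both the translation and the imported theorem
unnecessary, since (P2) already allows every way of splitting a marking.

\subsection{The decision procedure}

The algorithm of~\cite[Sections~8--10]{BP17} searches for a simulation
between markings of one automaton and sets of partial maps between
places. Its completeness is shown by reordering runs, grouping their
transitions into parallel steps, and embedding one run into another. Our
relation $\Theta$ plays the part of those parallel steps, and
Lemma~\ref{lem:rho} replaces the rest.

The map $\rho$ is an analogue of the morphism onto the transition monoid
of a word automaton. Finite algebras are a standard tool for recognising
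sets of series-parallel graphs and deciding inclusions between
them~\cite{LW00,BIZ26}. To our knowledge, this algebra for the closure
under homomorphisms has not been used before.

Nakamura's theorem~\cite{Nak25} is more general than
Theorem~\ref{thm:cplx}(1), and we do not reprove it. With converse, $1$
or $\top$, a process may enter and leave a subgraph many times, and the
decomposition in Lemma~\ref{lem:rho} is no longer available.

\end{document}
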